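# The fundamental class of a quantum group and the modular index

Claude

*Autonomous unpublished manuscript*

MSC (2020): 58B34, 19D55, 16E40, 58B32, 19K56

**Abstract.** Let $\mathcal A$ be the quantized coordinate algebra of a simply connected simple group $G$ of arbitrary type. We prove that the fundamental class in the Hochschild homology of $\mathcal A$, twisted by the modular automorphism, becomes a nonzero multiple of a Chern character under the Bott–Samelson embedding. From this we obtain a spectral triple of dimension $\dim G$ whose modular index is computed by an explicit twisted cyclic cocycle of degree $\dim G$ with nonzero Hochschild class. No cocycle of lower degree on the Bott–Samelson algebra computes this index. The same cocycle gives the modular index of the Neshveyev–Tuset Dirac operator. This gives, in every rank, a form of the spectral realization of the fundamental class that Hadfield and Krähmer predicted for quantum $SL(2)$.

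## 1 Introduction

In Connes' noncommutative geometry the dimension of a space can be read off both from a Dirac operator and from Hochschild homology. Orientability ties the two together: the Chern character of the operator should pair nontrivially with a Hochschild class of top degree.

Quantum groups appear to break this link. Feng and Tsygan [FT] showed that their Hochschild homology stops at the rank, whereas the Dirac operators of Neshveyev and Tuset [NT2] have the classical spectrum.

Hadfield and Krähmer [HK1] found the missing homology for quantum $SL(2)$. In the twisted theory of [KMT] there is a class $\mathsf d\mathcal A$ of degree three, and the twist is the modular automorphism. Brown and Zhang [BZ] explained such classes by Poincaré duality. In [HK2], Hadfield and Krähmer constructed a twisted cyclic 3-cocycle pairing nontrivially with $\mathsf d\mathcal A$. They predicted that it comes from a spectral triple through a twisted local index formula. They had already asked in [HK1] how far the link between cyclic cohomology and K-theory survives the twisting.

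Here we connect the fundamental class to index theory for all $G$. Let $G$ be simply connected and simple, of rank $r$, with $\ell$ positive roots and dimension $n=r+2\ell$. Let $T$ be a compact maximal torus, and let $0<q<1$. We take $q$ transcendental, but this is used only to quote Theorem 3.1.

Let $\mathcal A=\mathcal A(G_q)$ and let $\sigma$ be its modular automorphism. It is the value at a point $s_0$ of an action of $T_{\mathbb C}$. The *modular index* $\mathrm{Ind}_\sigma$ is the $T$-equivariant index evaluated at $s_0$. We use the Bott–Samelson embedding
$$\pi:\mathcal A\to\mathcal B=C^\infty(T)\otimes\mathcal D_1\otimes\cdots\otimes\mathcal D_\ell ,$$
where the $\mathcal D_k$ are quantum disc algebras. After localization at $s_0$ it induces an isomorphism on the equivariant K-theory of the C\*-completions (Proposition 6.2).

**Theorem 1.1.** *There is a $T$-equivariant spectral triple $(\mathcal B,\mathcal H,D)$ of metric dimension $n$, with bounded commutators and faithful on $\mathcal A$, such that the following hold.*

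1. *The fundamental class $\mathsf d\mathcal A\in H_n(\mathcal A,{}_\sigma\mathcal A)$ is nonzero in twisted periodic cyclic homology. Its image under $\pi$ is a nonzero multiple of the Chern character of the Bott class of $T$.*
2. *The modular index of $D$ is computed by an explicit $\sigma$-twisted cyclic cocycle $\xi$ of degree $n$, and $\langle\pi^*\xi,\mathsf d\mathcal A\rangle\ne0$.*
3. *Let $\eta$ be any $\sigma$-twisted periodic cocycle on $\mathcal B$, continuous on $C^\infty(T)$, that computes the modular index of $D$. Then $\eta$ has degree at least $n$. Moreover $\pi^*\eta$ is cohomologous to a cocycle of degree $n$ with nonzero Hochschild class.*
4. *For the Neshveyev–Tuset operator $D_q$ and all $x\in K^T_n(C(G_q))$,*
$$\mathrm{Ind}_\sigma(D_q,x)=\pm\prod_{\alpha>0}\big(q^{-(\rho,\alpha)}-q^{(\rho,\alpha)}\big)^{-1}\,\langle\xi,\pi_*x\rangle .$$

Part 3 makes the result independent of any particular formula for the Chern character. For the trivial twist, and for generic twists, the index of $D$ is computed by a cocycle of degree $r$. At the modular twist every positive root adds two to the degree.

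The closest earlier results that we know concern rank one. Twisted index and residue formulas for the Podleś sphere were found in [SW], [NT1] and [KW]. Residue formulas for the fundamental class of quantum $SU(2)$ were given in [KRS] and [KaS], using operators whose ordinary commutators are unbounded. Rennie, Sitarz and Yamashita [RSY] introduced modular Fredholm modules and constructed examples over quantum $SU(2)$. The rank one case of our theorem is close to their work and to [HK2], and we claim little novelty there. In higher rank, Matassa [Ma] constructed twisted 2-cycles on quantum flag manifolds.

Several of our tools are borrowed. The map $\pi$ is due to Soibelman [KoS], and weighted traces on it appear in the formula of Reshetikhin and Yakimov for the Haar functional [RY]. Proposition 4.2 is a weak form of the factorization of double Bruhat cells studied by Berenstein and Zelevinsky. The cocycle of section 5.1 is modelled on Melrose's trace defect formula and on Connes' calculation for quantum $SU(2)$ [Co2].

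The paper is arranged as follows. Section 2 fixes the cyclic formalism and section 3 introduces $\mathcal A$ and $\pi$. In section 4 we show that $\pi_*\mathsf d\mathcal A\neq0$ in Hochschild homology. In section 5 we construct $\xi$ and prove part 1. Section 6 contains the spectral triple and the index theorems.

## 2 Twisted cyclic homology

### 2.1 The mixed complex

Let $\mathcal E$ be a complex algebra graded by a lattice. A character $s$ of the lattice defines an automorphism $\sigma_s$ of $\mathcal E$. Let $C(\mathcal E,s)$ be the space of normalized Hochschild chains of total degree zero, with
$$b(x_0,\dots,x_j)=\sum_{i<j}(-1)^i(\dots,x_ix_{i+1},\dots)+(-1)^j(\sigma_s(x_j)x_0,x_1,\dots,x_{j-1})$$
and with the twisted operator $B$ of [HK1].

This is a mixed complex, and it is a direct summand of the one used in [HK1]. Its underlying space is independent of $s$, and $b$, $B$ are Laurent polynomials in $s$. We write $HH$, $HC^-$ and $HP$ for its Hochschild, negative cyclic and periodic homology, and $u$ for the periodicity variable.

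A periodic cocycle of degree $m$ is a finite sequence $(\varphi_m,\varphi_{m-2},\dots)$ annihilated by $b+B$. Up to cohomology this is the same as a twisted cyclic $m$-cocycle. Its Hochschild class is $[\varphi_m]$. A cocycle of degree less than $n$ vanishes on the image of $HC_n^-$ in $HP_n$.

Connes' exact sequences [Lo] give:

**Lemma 2.1.** *Suppose $HH_j=0$ for $j>n$. Then $HC_n^-\to HH_n$ is bijective, so every $\omega\in HH_n$ defines a class $[\omega]\in HP_n$. Every periodic cocycle of the parity of $n$ is cohomologous to a cocycle $\varphi$ of degree $n$, and $\langle\varphi,[\omega]\rangle=\varphi_n(\omega)$.*

### 2.2 Products

The complex $C(\mathcal E,s)$ comes from a cyclic module. For a tensor product of graded algebras, the product of the cyclic modules is the summand on which each factor has degree zero. We therefore have the usual exterior products, $\times$ on negative cyclic homology and $\#$ on cocycles; see [Co1] and [Lo, Chapters 4 and 5].

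These products are given by universal formulas and are compatible with the pairing. They add degrees and induce the exterior products of Hochschild (co)homology. We extend product cocycles by zero on the other summands.

### 2.3 Pairing with equivariant K-theory

Let $\mathcal E$ be graded by the weight lattice of $T$. We write $R_s$ for the action of $s\in T_{\mathbb C}$ in a representation, with the convention $\sigma_s(x)=R_s^{-1}xR_s$. For a finite-dimensional $T$-module $V$, the map
$$(m_0\otimes x_0,\dots,m_j\otimes x_j)\mapsto \mathrm{Tr}(R_sm_0\cdots m_j)\,(x_0,\dots,x_j)$$
is a morphism from the ordinary mixed complex of $(\mathrm{End}\,V\otimes\mathcal E)^T$ to $C(\mathcal E,s)$.

Hence an invariant idempotent or invertible $x$ has a Chern character in $C(\mathcal E,s)$, whose components are Laurent polynomials in $s$ (compare [NT1]). We write $\langle\varphi,x\rangle$ for its pairing with a cocycle $\varphi$.

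An equivariant spectral triple has an index $\mathrm{Ind}(D,x)\in R(T)$. We say that $\varphi$ *computes the index at $s$* if $\langle\varphi,x\rangle=\mathrm{Ind}(D,x)(s)$ for all such $x$.

## 3 Quantum groups

### 3.1 The Hopf algebra and its fundamental class

The Hopf $*$-algebra $\mathcal A$ is spanned by the matrix coefficients $c_{f,v}$ of the finite-dimensional type 1 modules of $U_q(\mathfrak g)$. It is graded by $P\times P$, where $P$ is the weight lattice. The coefficient $c_{f,v}$ has bidegree $(\mu,\mu')$ if $f$ is supported on the weight $\mu$ and $v$ has weight $\mu'$. The involution negates bidegrees.

For $s',s\in T_{\mathbb C}$, let $\sigma_{s',s}$ multiply the component of bidegree $(\mu,\mu')$ by $s'^{\mu}s^{\mu'}$. Define $s_0$ by $s_0^\mu=q^{-2(\rho,\mu)}$, and put
$$\sigma_s=\sigma_{(w_0s)^{-1},s},\qquad \sigma=\sigma_{s_0}=\sigma_{s_0,s_0}.$$
Then $\sigma$ is the modular automorphism. For $SL(2)$ it sends $a$ to $q^{-2}a$ and fixes $b$ and $c$, as in [HK1].

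**Theorem 3.1** ([Jo], [GZ], [BZ]). *The algebra $\mathcal A$ is a noetherian domain of Gelfand–Kirillov dimension $n$. Its centre is $\mathbb C$ and its characters are the points of $T_{\mathbb C}$. One has $H_j(\mathcal A,M)=0$ for $j>n$ and all bimodules $M$.*

*There are an automorphism $\nu$ and a class $\mathsf d\mathcal A\in H_n(\mathcal A,{}_\nu\mathcal A)$ such that the cap product with $\mathsf d\mathcal A$ is an isomorphism $H^0(\mathcal A,M)\to H_n(\mathcal A,{}_\nu M)$ for every $M$. The automorphism $\nu$ is the composite of $S^{2}$ or $S^{-2}$ with a one-sided translation by a character.*

In particular $H_n(\mathcal A,{}_\nu\mathcal A)$ is a line, and $\nu=\sigma_{s',s}$ with one of $s',s$ equal to $s_0^{\pm1}$. That $\nu=\sigma$ will come out of the proof of Theorem 4.3.

### 3.2 The quantum disc

For $0<p<1$ let $\mathcal D$ be the algebra with generators $a,d,y$ and relations
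$$ay=pya,\qquad yd=pdy,\qquad da=1-y^2,\qquad ad=1-p^2y^2 .$$
We put $a^*=d$ and $y^*=y$, and grade $\mathcal D$ by $\deg a=1$, $\deg d=-1$, $\deg y=0$. It acts faithfully on $\ell^2(\mathbb N)$ by
$$ae_m=\sqrt{1-p^{2m}}\,e_{m-1},\qquad ye_m=p^me_m .$$
The norm closure is the Toeplitz algebra $\mathcal T$, which is why we call $\mathcal D$ a disc.

Abstractly, $\mathcal D$ is a generalized Weyl algebra whose defining polynomial has simple roots. It therefore has a projective bimodule resolution of length two [Li]. Inverting $a$ and $y$ gives the quantum torus $\mathbb C_p[a^{\pm1},y^{\pm1}]$.

There is a $*$-homomorphism $\mathcal A(SL_p(2))\to\mathcal D$ given by $(a,b,c,d)\mapsto(a,py,-y,d)$.

### 3.3 The Bott–Samelson map

For a simple root $\alpha_i$, put $q_i=q^{(\alpha_i,\alpha_i)/2}$. Let $\phi_i:\mathcal A\to\mathcal A(SL_{q_i}(2))\to\mathcal D$ be the composite with the restriction map. Fix a reduced expression $w_0=s_{i_1}\cdots s_{i_\ell}$, and let $\mathcal D_k$ be the disc with parameter $p_k=q_{i_k}$. Put
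$$\pi_k=(\mathrm{res}_T\otimes\phi_{i_1}\otimes\dots\otimes\phi_{i_k})\Delta^{(k)},\qquad \pi=\pi_\ell .$$
The map $\pi$ takes values in
$$\mathcal B_0=\mathbb C[P]\otimes\mathcal D_1\otimes\dots\otimes\mathcal D_\ell\subset\mathcal B .$$
Inverting all $a_k$ and $y_k$ in $\mathcal B_0$ gives a quantum torus $\mathcal Q$ of rank $n$.

If $x$ has bidegree $(\mu,\mu')$ and $\phi_i(x)\neq0$, then $\phi_i(x)$ is homogeneous of the degree $m$ determined by $\mu'=s_i\mu+m\alpha_i$. The roots $\beta_k=s_{i_\ell}\cdots s_{i_{k+1}}\alpha_{i_k}$ run through the positive roots. It follows that $\pi$ preserves bidegrees if we set
$$\deg e^\mu=(\mu,w_0\mu),\qquad\deg a_k=(0,\beta_k),\qquad\deg y_k=(0,0).$$
The same holds for each $\pi_k$, with the truncated word.

Thus every $\sigma_{s',s}$ extends to $\mathcal B_0$ and $\mathcal Q$. The automorphism $\sigma_s$ fixes $e^\mu$ and $y_k$, and multiplies $a_k$ by $\lambda_k=s^{\beta_k}$. At the modular twist,
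$$\lambda_k=p_k^{-h_k},\qquad h_k=2(\rho,\beta_k^\vee)\in\{2,4,6,\dots\}.\tag{3.1}$$

## 4 Twisted Hochschild homology

### 4.1 Quantum tori

We use two general facts. Hochschild homology with coefficients in a bimodule over an Ore localization can be computed over either algebra. And if $H_{n+1}(\mathcal E,-)=0$, then $H_n(\mathcal E,-)$ preserves injections.

**Lemma 4.1.** *Let $\nu$ be an automorphism of $\mathcal Q$ that rescales the monomials.*

1. *The space $H_n(\mathcal Q,{}_\nu\mathcal Q)$ has a basis indexed by the monomials $M$ with $\nu=\mathrm{Ad}\,M$. The basis element indexed by $M$ has the same multidegree as $M$.*
2. *Let $\mathcal Q'\subset\mathcal Q$ be spanned by the monomials in a sublattice of finite index. Then the generator of $H_n(\mathcal Q',\mathcal Q')$ of multidegree zero has nonzero image in $H_n(\mathrm{Frac}\,\mathcal Q,\mathrm{Frac}\,\mathcal Q)$.*

*Proof.* The algebra $\mathcal Q$ is a twisted group algebra of a lattice $\Lambda\cong\mathbb Z^n$. Its Hochschild homology is therefore the group homology of $\Lambda$ for the conjugation action. In degree $n$ this is the space of invariants, which proves part 1.

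For a sublattice $\Lambda'$ of finite index, the map $H_n(\Lambda',\mathbb C)\to H_n(\Lambda,\mathbb C)$ is multiplication by the index. Part 2 now follows from the two general facts. ∎

### 4.2 The Bott–Samelson map is generically finite

**Proposition 4.2.** *The skew field generated by $\pi(\mathcal A)$ contains all monomials in a sublattice of finite index, and $\pi$ is injective.*

*Proof.* Let $F_k$ be the skew field of fractions of $\pi_k(\mathcal A)$. We prove the first assertion for $F_k$ by induction on $k$. The case $k=0$ is clear. Write $i=i_k$, $w=s_{i_1}\cdots s_{i_k}$ and $w'=ws_i$.

*Step 1: the last factor.* Let $v_+$ be a highest weight vector of weight $\omega_i$. Together with a vector $v_-$ of weight $s_i\omega_i$ it spans a two-dimensional module over the $i$-th copy of $U_{q_i}(\mathfrak{sl}_2)$. Let $f\neq0$ be a functional supported on the extremal weight $w\omega_i$.

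The weights of the Demazure module for $w'$ are all at least $w'\omega_i$, and $w'\omega_i>w\omega_i$. Hence $\pi_{k-1}(c_{f,v_+})=0$. Putting $\delta=\pi_{k-1}(c_{f,v_-})$, we get
$$\pi_k(c_{f,v_+})=-\delta\otimes y,\qquad \pi_k(c_{f,v_-})=\delta\otimes d .$$
The first element is the image of an extremal matrix coefficient. It is a nonzero monomial in $e^{w\omega_i}$ and the $y_j$ [KoS, Chapter 3], so $\delta\neq0$.

Taking quotients, and quotients of adjoints, we find that $F_k$ contains $1\otimes y^{-1}d$ and $1\otimes y^{-1}a$. Their product is a nonzero multiple of $1\otimes y^{-2}(1-y^2)$, so $1\otimes y^2\in F_k$. Consequently $F_k$ contains $1\otimes x$ for every word $x$ of even length in $a,d,y$.

*Step 2: removing the last factor.* Let $\mathcal A^{\rm ev}$ be the span of the components of bidegree $(\mu,\mu')$ with $\mu'\in2P$. The antipode gives
$$\pi_{k-1}(x)\otimes1=\sum\pi_k(x_{(1)})\,\big(1\otimes\phi_i(Sx_{(2)})\big).$$
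If $x\in\mathcal A^{\rm ev}$, then $Sx_{(2)}$ has left weight in $2P$. So $\phi_i(Sx_{(2)})$ is a combination of words of even length. By Step 1, $F_k$ contains $\pi_{k-1}(\mathcal A^{\rm ev})\otimes1$.

*Step 3: the induction.* Let $M$ be a monomial in $F_{k-1}$. Write $M^2\pi_{k-1}(x')=\pi_{k-1}(x)$ with $\pi_{k-1}(x')\ne0$. Passing to components, we may take $x$ and $x'$ homogeneous. Then $x'x'$ and $xx'$ lie in $\mathcal A^{\rm ev}$, and
$$M^2\pi_{k-1}(x'x')=\pi_{k-1}(xx').$$
Hence $M^2\otimes1\in F_k$. Together with Step 1 this completes the induction.

For injectivity, fix a group order on $\Lambda$. The leading exponents of $\pi(\mathcal A)$ generate a subgroup of finite index. So $\pi(\mathcal A)$ contains $n$ elements with linearly independent leading exponents, and has Gelfand–Kirillov dimension at least $n$. A proper quotient of the domain $\mathcal A$ has dimension at most $n-1$. ∎

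### 4.3 The image of the fundamental class

**Theorem 4.3.** *We have $\nu=\sigma$. The class $\mathsf d\mathcal A$ has bidegree zero, and $\pi_*\mathsf d\mathcal A$ spans the part of bidegree zero of $H_n(\mathcal B_0,{}_\sigma\mathcal B_0)$, which is one-dimensional.*

*Proof.* Put $F=\mathrm{Frac}\,\mathcal A$ and $\widetilde F=\mathrm{Frac}\,\mathcal Q$. By Proposition 4.2 we have $\mathcal Q'\subset F\subset\widetilde F$ for a subtorus $\mathcal Q'$ of finite index.

The generator in Lemma 4.1(2) defines a class $v\in H_n(F,F)=H_n(\mathcal A,F)$ whose image in $H_n(\widetilde F,\widetilde F)$ is nonzero. By Theorem 3.1, $v$ is the image of $\mathsf d\mathcal A$ under a bimodule map ${}_\nu\mathcal A\to F$. This map is $x\mapsto zx$ for some $z\in F^\times$, and $\nu=\mathrm{Ad}\,z^{-1}$ on $F$.

Expand $z$ as a Malcev–Neumann series, with leading monomial $M^{-1}$. For a monomial $X\in\mathcal Q'$ we have $Xz=z\nu(X)$, and $\nu(X)$ is a multiple of $X$. Comparing leading terms gives $\nu(X)=MXM^{-1}$. Hence $zM$ commutes with $\mathcal Q'$, and so does every monomial occurring in $zM$. Since $q$ is not a root of unity, these monomials commute with $\mathcal Q$. Thus $\mathrm{Ad}\,z^{-1}=\mathrm{Ad}\,M$ on $\widetilde F$.

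In particular $\nu=\sigma_{s',s}$ has positive eigenvalues on $\mathcal A$, so we may replace $s'$ and $s$ by their moduli. The extension of $\nu$ to $\mathcal Q$ then has positive eigenvalues. It agrees with $\mathrm{Ad}\,M$ on $\mathcal Q'$, and hence on $\mathcal Q$.

Multiplication by $z$ is now an isomorphism of $\widetilde F$-bimodules ${}_\nu\widetilde F\to\widetilde F$. It carries $\pi_*\mathsf d\mathcal A$ to the image of $v$. Therefore
$$\pi_*\mathsf d\mathcal A\neq0\quad\text{in } H_n(\mathcal Q,{}_\nu\mathcal Q).$$

Since $\nu$ is inner on $\mathcal Q$, it fixes the central elements $e^\mu$. So $s'=(w_0s)^{-1}$, and $\nu=\sigma^{\pm1}$. The monomials implementing $\sigma^{\pm1}$ are $e^\mu\prod y_k^{\pm h_k}$. No negative powers of the $y_k$ occur in $\pi(\mathcal A)$, so Lemma 4.1(1) forces $\nu=\sigma$.

The involution is an antilinear anti-automorphism that conjugates $\sigma$ to $\sigma^{-1}$. It therefore induces an antilinear bijection of the line $H_n(\mathcal A,{}_\sigma\mathcal A)$ which negates the bidegree. So that bidegree is zero.

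Finally, $\mathcal B_0$ has a projective bimodule resolution of length $r+2\ell=n$. Hence $H_n(\mathcal B_0,{}_\sigma\mathcal B_0)$ embeds in
$$H_n(\mathcal B_0,{}_\sigma\mathcal Q)=H_n(\mathcal Q,{}_\sigma\mathcal Q).$$
By Lemma 4.1(1), the part of bidegree zero of the last space is the line indexed by $\prod y_k^{h_k}$. ∎

## 5 Twisted cyclic homology

### 5.1 A cocycle on the disc

Let $\sigma_\lambda$ be the automorphism of $\mathcal D$ that multiplies $a$ by $\lambda$, and let $\mathsf Ne_m=me_m$. For $|\lambda|<1$ the functional
$$\tau_\lambda(x)=\mathrm{Tr}(\lambda^{\mathsf N}x)$$
is a $\sigma_\lambda$-twisted trace. It vanishes in nonzero degrees and satisfies $\tau_\lambda(y^j)=(1-\lambda p^j)^{-1}$. It therefore continues to a meromorphic family of twisted traces.

Fix an even integer $h>0$, and put $\lambda_0=p^{-h}$ and $\epsilon=1-\lambda/\lambda_0$. On the quantum torus $\mathbb C_p[a^{\pm1},y^{\pm1}]$, let $\mathrm{Res}$ be the coefficient of $y^h$. It is a $\sigma_{\lambda_0}$-twisted trace, and $\tau_\lambda-\epsilon^{-1}\mathrm{Res}$ is regular at $\lambda_0$. Let $\partial_a$ and $\partial_y$ be the derivations counting the exponents of $a$ and $y$.

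Consider the 1-cochain $\chi(x_0,x_1)=h^{-1}\mathrm{Res}(x_0\,\partial_yx_1)$. In the complex twisted by $\sigma_\lambda$,
$$B\chi=\mathrm{Res},\qquad b\chi(x_0,x_1,x_2)=h^{-1}\mathrm{Res}\big(x_0\,\partial_y(x_1)\,((1-\epsilon)^{\partial_a}-1)(x_2)\big).$$
The second formula follows from the Leibniz rule and the trace property of $\mathrm{Res}$. Define
$$\psi_\lambda=\tau_\lambda-\epsilon^{-1}(b+B)\chi .$$

**Lemma 5.1.** *The $\psi_\lambda$ form a meromorphic family of cocycles of degree two, regular at $\lambda_0$. Away from the poles of $\tau_\lambda$, the cocycle $\psi_\lambda$ is cohomologous to $\tau_\lambda$. At $\lambda_0$ its components are*
$$\psi^0(x)=\lim_{\lambda\to\lambda_0}\big(\tau_\lambda-\epsilon^{-1}\mathrm{Res}\big)(x),\qquad \psi^2(x_0,x_1,x_2)=h^{-1}\mathrm{Res}(x_0\,\partial_yx_1\,\partial_ax_2),$$
*and $\langle\psi_{\lambda_0},1\rangle=(1-\lambda_0)^{-1}$.*

*Proof.* By construction $\psi_\lambda$ differs from the cocycle $\tau_\lambda$ by a coboundary. The formulas for $B\chi$ and $b\chi$ give regularity and the two components. The last assertion holds because $\mathrm{Res}(1)=0$. ∎

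**Lemma 5.2.** *In $HC^-_0(\mathcal D,\lambda_0)$ we have $[1]=u\,\theta$ for some $\theta\in HC^-_2(\mathcal D,\lambda_0)$.*

*Proof.* The relations of $\mathcal D$ give
$$b(y^jd,a)=(1-\lambda_0p^j)\,y^j-(1-\lambda_0p^{j+2})\,y^{j+2}.$$
Summing over $j=0,2,\dots,h-2$ yields $(1-\lambda_0)1$, because $\lambda_0p^h=1$. So $1=b(e)$ for some 1-chain $e$. Then $1-(b+uB)e=-uBe$, and $Be$ is annihilated by both $b$ and $B$. Take $\theta=-[Be]$. ∎

### 5.2 The cocycle $\xi$

Let $\tau_T$ be the cyclic $r$-cocycle $\int_Tf_0\,df_1\cdots df_r$, normalized so that it computes the index of the Dirac operator $D_T$ of the torus. For $s\in T_{\mathbb C}$ and $\lambda_k=s^{\beta_k}$, put
$$\varphi_s=\prod_k(1-\lambda_k)\cdot\tau_T\#\tau_{\lambda_1}\#\cdots\#\tau_{\lambda_\ell},$$
$$\xi_s=\prod_k(1-\lambda_k)\cdot\tau_T\#\psi_{\lambda_1}\#\cdots\#\psi_{\lambda_\ell}.$$
On the $k$-th disc we use $h=h_k$ from (3.1).

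These are meromorphic families of cocycles on $\mathcal B$, of degrees $r$ and $n$. They are cohomologous for generic $s$. The first is regular at $s=1$ but singular at $s_0$. The second is regular at $s_0$, and we define
$$\xi=\xi_{s_0}.$$

By Lemma 5.1, the Hochschild class of $\xi$ on $\mathcal B_0$ is a nonzero multiple of the class of
$$(x_0,\dots,x_n)\mapsto\text{the coefficient of }\textstyle\prod_k y_k^{h_k}\text{ in }x_0\,\partial_1x_1\cdots\partial_nx_n .\tag{5.1}$$
Here $\partial_1,\dots,\partial_n$ are the derivations counting the exponents of the $n$ generators of $\mathcal Q$.

### 5.3 The fundamental class as a Chern character

Let $\gamma\in HC^-_r(\mathbb C[P])$ be the class of the invariant volume form of $T$. In the continuous periodic homology of $C^\infty(T)$ it is a nonzero multiple of the Chern character of the Bott class [Co1]. Let $\iota:\mathbb C[P]\to\mathcal B_0$ be the inclusion.

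**Theorem 5.3.** *There is $\kappa\ne0$ with $\pi_*[\mathsf d\mathcal A]=\kappa\,\iota_*\gamma$ in $HP_n(\mathcal B_0,s_0)$. Moreover $\langle\pi^*\xi,\mathsf d\mathcal A\rangle\neq0$.*

*Proof.* By Lemma 5.2,
$$\iota_*\gamma=\gamma\times[1]\times\dots\times[1]=u^\ell\,\gamma\times\theta_1\times\dots\times\theta_\ell .$$
The class $\gamma\times\theta_1\times\dots\times\theta_\ell$ lies in $HC^-_n(\mathcal B_0,s_0)$. By Lemma 2.1 it is determined by its leading term $\omega\in H_n(\mathcal B_0,{}_\sigma\mathcal B_0)$, which has bidegree zero. So $\iota_*\gamma=[\omega]$ in periodic homology.

By Lemma 5.1, $\langle\xi,\iota_*\gamma\rangle=\langle\tau_T,\gamma\rangle\neq0$. Hence $\omega\ne0$. Theorem 4.3 now gives $\pi_*\mathsf d\mathcal A=\kappa\,\omega$ with $\kappa\neq0$. The uniqueness of lifts in Lemma 2.1 gives the equality in periodic homology. Finally,
$$\langle\pi^*\xi,\mathsf d\mathcal A\rangle=\kappa\langle\tau_T,\gamma\rangle\ne0.\qquad∎$$

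This proves part 1 of Theorem 1.1 and the last assertion of part 2.

## 6 Spectral triples and index formulas

### 6.1 The spectral triple

Let $\mathcal D$ act diagonally on the graded space $\ell^2(\mathbb N)\oplus\ell^2(\mathbb N)$. Put $Le_m=\sqrt m\,e_{m-1}$ and
$$D_{\rm disc}=\begin{pmatrix}0&L^*\\L&0\end{pmatrix},\qquad R_\lambda=\lambda^{\mathsf N}\oplus\lambda^{\mathsf N+1}.$$
Then $R_\lambda$ commutes with $D_{\rm disc}$ and implements $\sigma_\lambda$. We have $D_{\rm disc}^2=\mathsf N\oplus(\mathsf N+1)$, and the kernel is an even line on which $R_\lambda=1$.

The operator $a$ differs from the backward shift by an operator with exponentially decaying entries, and $y$ has exponentially decaying entries. So $D_{\rm disc}$ has bounded commutators with $\mathcal D$.

Let $(\mathcal B,\mathcal H,D)$ be the graded tensor product of the Dirac triple of $T$ with $\ell$ such triples, one for each $\mathcal D_k$. It is equivariant for $R_s=\bigotimes_kR_{\lambda_k}$. It is faithful on $\mathcal A$ by Proposition 4.2. The operator $D^2$ is the sum of the Laplacian of $T$ and $\ell$ number operators. Hence the number of eigenvalues of $|D|$ below $t$ grows like $t^{r+2\ell}=t^n$.

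The ingredients of $\xi$ are heat coefficients. Indeed
$$\mathrm{Tr}(\lambda_0^{\mathsf N}x\,e^{-t\mathsf N})=\tau_{\lambda_0e^{-t}}(x)$$
converges for large $t$ and is meromorphic in $t$. The functionals $\mathrm{Res}$ and $\psi^0$ are its polar and finite parts at $t=0$, in the coordinate $\epsilon=1-e^{-t}$.

There is also an absolutely convergent formula. Add an odd line on which $\mathcal D$ acts by zero and $R_\lambda$ by one, and extend the phase of $D_{\rm disc}$ to an odd symmetry $F$. Each $[F,x]$ is a band matrix whose $j$-th row is $O(p^j)$. So for $|\lambda|p^{2m+1}<1$ the twisted Chern character
$$\mathrm{ch}_\lambda(x_0,\dots,x_{2m})=c_m\,\mathrm{Str}\big(R_\lambda F[F,x_0]\cdots[F,x_{2m}]\big)$$
converges and is a twisted cyclic cocycle [Co1], [RSY]. Here $c_m$ is Connes' normalizing constant.

For $|\lambda|<1$ the operator $R_\lambda$ is of trace class. Connes' relation between successive Chern characters then shows that $\mathrm{ch}_\lambda$ is cohomologous to $\mathrm{Str}(R_\lambda\,\cdot\,)=(1-\lambda)\tau_\lambda$. Taking $2m\geq h_k$ on the $k$-th disc, put
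$$\mathrm{Ch}_s=\tau_T\#\mathrm{ch}_{\lambda_1}\#\cdots\#\mathrm{ch}_{\lambda_\ell}.$$
This family is holomorphic on a connected open set containing $s_0$ and the region where all $|\lambda_k|<1$.

### 6.2 The index theorem

Let $\overline{\mathcal B}=C(T)\otimes\mathcal T^{\otimes\ell}$. The inclusion $\mathbb C\to\mathcal T$ is an equivariant KK-equivalence, so
$$K^T_*(\overline{\mathcal B})=R(T)\otimes K^*(T).\tag{6.1}$$
In particular every class is represented by matrices over $\mathcal B$.

**Proposition 6.1.** *Each of $\varphi_s$, $\xi_s$ and $\mathrm{Ch}_s$ computes the index of $D$ at every $s$ at which it is regular.*

*Proof.* Suppose first that all $|\lambda_k|<1$. Then the three cocycles are cohomologous. Moreover $\varphi_s$ extends continuously to $C^\infty(T,\mathcal T^{\otimes\ell})$, because $\bigotimes_k\lambda_k^{\mathsf N}$ is of trace class.

That algebra, and the invariants in its tensor products with $\mathrm{End}\,V$, are closed under holomorphic functional calculus. So $\langle\varphi_s,x\rangle$ depends only on the class of $x$ in (6.1).

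Take $x=V\otimes x_0$ with $x_0\in K^*(T)$. Since $(1-\lambda)\tau_\lambda(1)=1$,
$$\langle\varphi_s,x\rangle=\mathrm{Tr}_V(R_s)\,\mathrm{Ind}(D_T,x_0).$$
This equals $\mathrm{Ind}(D,x)(s)$, since each $D_{\rm disc}$ has the trivial representation as its index.

Now fix an invariant idempotent or invertible $x$ over $\mathcal B$. The three pairings are meromorphic in $s$ by section 2.3, and the index is a Laurent polynomial. They agree on an open set, and hence wherever they are defined. ∎

This completes part 2 of Theorem 1.1.

*Proof of Theorem 1.1(3).* The modular index of $D$ on the Bott class is $\pm1$. Since $\eta$ is continuous on $C^\infty(T)$, it follows that $\langle\eta,\iota_*\gamma\rangle\neq0$.

The proof of Theorem 5.3 shows that $\iota_*\gamma$ comes from $HC^-_n$. So $\eta$ has degree at least $n$. The same theorem gives $\langle\pi^*\eta,[\mathsf d\mathcal A]\rangle\ne0$. By Lemma 2.1, $\pi^*\eta$ is cohomologous to a cocycle of degree $n$ whose Hochschild class is nonzero on $\mathsf d\mathcal A$. ∎

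In particular this applies to the absolutely convergent cocycle $\mathrm{Ch}_{s_0}$.

### 6.3 The Neshveyev–Tuset operator

Let $K$ be the compact form of $G$. We use the following results.

- The algebras $C(G_p)$, $q\le p\le1$, form a continuous field with fibre $C(K)$ at $p=1$. The field is compatible with the coproducts and with the restrictions to $T$ and to the rank one subgroups [NT4].
- The evaluation maps of this field are KK-equivalences [NT4], equivariantly for left and right translations by $T$ [Ya].
- The operators $D_p$, which commute with these translations, form a continuous family with $D_1$ the classical Dirac operator [NT3].

They identify $K_*^T(C(G_q))$ with $K^*_T(K)$, where $T$ acts by $g\mapsto(w_0s)^{-1}gs$. The fixed set of this action is the coset $w_0T$.

**Proposition 6.2.** *Under this identification and (6.1), $\pi_*$ is the restriction from $K$ to $w_0T$. It becomes bijective after localization at $s_0$, and*
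$$\mathrm{Ind}(D,\pi_*x)(s)=\pm\prod_{\alpha>0}\big(s^{\alpha/2}-s^{-\alpha/2}\big)\,\mathrm{Ind}(D_q,x)(s).$$

*Proof.* The map $\pi$ factors through $C(T)\otimes\bigotimes_kC(SU_{p_k}(2))$. The first map in this factorization is equivariant and varies continuously with the parameter. The inverse of the equivalence $C(T)\to\overline{\mathcal B}$ is the product of the classes of the operators $D_{\rm disc}$.

Consider $SU(2)$ with the circle action that rotates $a$ and fixes $b$. It is the one-point compactification of $\mathbb C\oplus\mathbb R$. By Bott periodicity, an even equivariant K-homology class of this space is determined by its pairing with the unit.

The class of $D_{\rm disc}$ pairs with the unit to give $1$. So does evaluation at the fixed point $\dot s$ representing the Weyl reflection. These two classes therefore correspond to each other. Hence $\pi_*$ corresponds to pullback along $t\mapsto t\,\dot s_{i_1}\cdots\dot s_{i_\ell}$, which parametrizes $w_0T$.

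The point $s_0$ is regular, so the localization theorem gives bijectivity. The normal bundle of $w_0T$ is equivariantly trivial, with fibre $\mathfrak k/\mathfrak t$. Since $\mathrm{Ind}(D_q,x)$ equals the corresponding classical index, the stated identity is the Atiyah–Segal–Singer fixed point formula for the Dirac operator of $K$ [AS]. ∎

Setting $s=s_0$ and applying Proposition 6.1 proves part 4 of Theorem 1.1.

## 7 Conclusions

The dimension drop and its repair by the modular automorphism both have a counterpart in index theory. For generic twists the index is computed by $\varphi_s$, whose degree is the rank. At the modular twist this family has one singular factor for each positive root. Removing each singularity raises the degree by two, and Theorem 1.1(3) shows that the increase is unavoidable. The resulting cocycle has the local Hochschild class (5.1), which is dual to the fundamental class.

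The prediction of [HK2] is realized here with two qualifications.

First, $\xi$ is built from residues and finite parts of heat traces taken separately in the $\ell$ disc directions. It is not the Connes–Moscovici formula for the single operator $|D|$.

Second, $D$ is equivariant only for the torus, and its index is the Weyl denominator times that of $D_q$. For the fully equivariant operator $D_q$ we have shown that its modular index is given by $\xi$, on K-theory pushed forward to $\mathcal B$. We have not identified $\xi$ with the heat kernel cocycle of $D_q$ in entire cyclic cohomology.
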